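\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dg}{\deg_{\omega}}

\begin{document}

\title{Poincar\'e inequalities and an invertible operator on cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nowak's theorem that a small $p$-Poincar\'e constant of a link graph of a group $G$ forces $H^1(G,\pi)=0$ for isometric representations $\pi$ on a Banach space. The proof is one norm estimate: the operator sending a cocycle to half the coboundary of its mean is at distance less than $1$ from the identity, and is therefore onto. This is a linear form of an iteration due to Oppenheim. In this form the argument also applies in higher degrees, where it removes reflexivity from the Banach version of Garland's method for discrete groups.

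\medskip
\noindent\textbf{Keywords.} Poincar\'e inequality; link graph; fixed point property; group cohomology.
\end{abstract}

\section{Introduction}

For a finitely generated group, Kazhdan's property (T) can be read as a fixed point theorem for affine isometric actions on Hilbert spaces, or as the vanishing of first cohomology with unitary coefficients \cite{bhv}. Both readings make sense for any Banach space, and they were studied in that generality in \cite{bfgm}.

The method of Garland \cite{garland}, developed in \cite{bs,zuk}, derives such vanishing from a spectral gap in a finite graph. In \.Zuk's version this is the link graph $\mathcal L(S)$ of a generating set $S$. Nowak \cite{nowak} carried the criterion over to Banach spaces $X$, replacing the spectral gap by the best constant $\kappa_p(S,X)$ in the $X$-valued $p$-Poincar\'e inequality on $\mathcal L(S)$. Bourdon \cite{bourdon} obtained a related criterion for $L_p$-spaces. Our purpose is to give a simpler proof of Nowak's theorem, in the following form. The definitions are recalled in Section~\ref{sec:actions}.

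\begin{thm}\label{thm:main}
Let $S$ be a finite symmetric generating set of a group $G$, with $e\notin S$, whose link graph is connected and carries an admissible weight. Suppose that a Banach space $X$ and a number $1\le p<\infty$ satisfy
$$2^{-1/p}\kappa_p(S,X)<1.$$
Then $H^1(G,\pi)=0$ for all isometric representations $\pi$ of $G$ on $X$.
\end{thm}

This contains \cite[Theorem 1.1]{nowak}, which assumes in addition that $X$ is reflexive, that $p>1$, and that $2^{-1/p^*}\kappa_{p^*}(S,X^*)<1$ for the conjugate exponent $p^*$.

Here is the idea. For a cocycle $b$, let $Kb$ be half the coboundary of the mean of $b$ over $S$. The Poincar\'e inequality gives $\norm{I-K}<1$ on the Banach space of cocycles. So $K$ is onto, while all its values are coboundaries.

Two earlier approaches should be compared with this one. Nowak argues by duality. He identifies the dual of the space of antisymmetric cochains and uses a closed range argument twice, once for each Poincar\'e constant. Oppenheim \cite{opp-fixed}, building on \cite[3.11]{gromov}, found an elementary proof and observed that the extra hypotheses can be dropped. De Laat and de la Salle \cite[Theorem 4.1]{dlds} give a proof along the same lines, and these two are the simplest proofs we know of. In this approach the group acts on a simplicial complex, and one introduces an energy for pairs of equivariant maps. A map is repeatedly replaced by the midpoint between itself and its local average. One shows that the energy decays, estimates separately how far each step moves the map, and checks that the resulting Cauchy sequence converges to a fixed point.

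The contraction in our proof is Oppenheim's midpoint step (Remark~\ref{rem:midpoint}). The simplification comes from letting it act on cocycles instead of points. There the step is a linear operator and the energy is a power of a complete norm, so the decay estimate alone proves the theorem. The complex, the energy of pairs and the estimate of the step length disappear. The limiting argument is replaced by the fact that an operator close to the identity is invertible.

The operator formulation also makes sense in higher degrees, where there is no affine action to iterate. In Section~\ref{sec:other}, which is not needed for Theorem~\ref{thm:main}, we use it to extend a vanishing theorem of \cite{opp-garland} from reflexive spaces to all Banach spaces.

\tableofcontents

\section{Actions on Banach spaces}\label{sec:actions}

\subsection{Link graphs and weights}
We keep the conventions of \cite{nowak}. The graph $\mathcal L(S)$ has vertex set $S$, and its set of oriented edges is
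$$E=\{(s,t)\in S\times S: s^{-1}t\in S\}.$$
A weight is a symmetric function $\omega:E\to(0,\infty)$, and $\dg(s)=\sum_{t:(s,t)\in E}\omega(s,t)$. The weight is \emph{admissible} if, for all $r\in S$,
\begin{equation}\label{eq:admissible}
\dg(r^{-1})=\dg(r)=\sum_{(s,t)\in E,\ s^{-1}t=r}\omega(s,t).
\end{equation}
The constant weight is an example. A connected link graph without edges occurs only when $|G|\le2$, and then $H^1(G,\pi)=0$ trivially. We therefore assume that all degrees are positive, and we scale $\omega$ so that they sum to $1$.

\subsection{Poincar\'e constants}
For an $X$-valued function $f$ defined on $S$, or on all of $G$, put
$$Af=\sum_{s\in S}f(s)\dg(s),\qquad \norm f=\Big(\sum_{s\in S}\norm{f(s)}_X^p\dg(s)\Big)^{1/p}.$$
The constant $\kappa_p(S,X)$ is the least $\kappa$ such that
$\norm{f-Af}^p\le\kappa^p\sum\norm{f(t)-f(s)}_X^p\,\omega(s,t)$
for all $f$, where the sum runs over unoriented edges. It is not affected by scaling $\omega$. Set $\lambda=2^{-1/p}\kappa_p(S,X)$. As each edge has two orientations, the inequality reads
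\begin{equation}\label{eq:poincare}
\norm{f-Af}^p\le\lambda^p\sum_{(s,t)\in E}\norm{f(t)-f(s)}_X^p\,\omega(s,t).
\end{equation}

\subsection{The space of cocycles}
Let $\pi$ be a representation of $G$ by bounded operators on $X$. A \emph{cocycle} is a map $b:G\to X$ with $b(gh)=b(g)+\pi_gb(h)$. In particular $b(e)=0$, and
\begin{equation}\label{eq:cocycle}
b(s)=-\pi_sb(s^{-1}),\qquad b(t)-b(s)=\pi_sb(s^{-1}t).
\end{equation}
The \emph{coboundaries} are the cocycles $\delta v(g)=v-\pi_gv$ with $v\in X$, and $H^1(G,\pi)=0$ means that there are no others.

The space $Z^1$ of all cocycles is a Banach space under $\norm\cdot$. Indeed, the formula $b(s_1\cdots s_n)=\sum_i\pi_{s_1\cdots s_{i-1}}b(s_i)$ shows that a cocycle vanishing on $S$ is zero, and that a Cauchy sequence converges at every point of $G$, necessarily to a cocycle.

\section{Vanishing of cohomology}

\subsection{An inequality for the operator $K$}
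Define a linear operator $K:Z^1\to Z^1$ by
$$Kb=\tfrac12\,\delta(Ab).$$

\begin{prop}\label{prop:estimate}
If $\pi$ is isometric, then $\norm{b-Kb}\le\lambda\norm b$ for all $b\in Z^1$.
\end{prop}

\begin{proof}
Put $u=b-Ab$. The first identity in \eqref{eq:cocycle} gives
$$(b-Kb)(s)=\tfrac12\big(u(s)-\pi_su(s^{-1})\big).$$
The function $s\mapsto\pi_su(s^{-1})$ has the same norm as $u$, because $\pi_s$ is an isometry and $\dg(s^{-1})=\dg(s)$. Hence $\norm{b-Kb}\le\norm u$. By \eqref{eq:poincare}, the second identity in \eqref{eq:cocycle}, and \eqref{eq:admissible},
\[
\norm u^p\le\lambda^p\sum_{(s,t)\in E}\norm{b(s^{-1}t)}_X^p\,\omega(s,t)=\lambda^p\norm b^p.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:estimate} we have $\norm{I-K}\le\lambda<1$ on the Banach space $Z^1$, so $K$ is invertible. Thus every cocycle has the form $Kc$, and is a coboundary.
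\end{proof}

\begin{rem}\label{rem:midpoint}
Let $\alpha_gx=\pi_gx+b(g)$ be the affine action defined by $b$, and attach to a point $x$ the cocycle $b_x(g)=\alpha_gx-x$. Then $(I-K)b_x=b_y$, where $y$ is the midpoint of $x$ and $\sum_s\dg(s)\,\alpha_sx$. This is the step iterated in \cite{opp-fixed}, with the mean suggested in the last remark of that paper. The two computations in Proposition~\ref{prop:estimate} also have counterparts in \cite{nowak}: the antisymmetrization of cochains, and the fact that the gradient on the link preserves the norm of a cocycle. For unitary representations the latter is used in \cite{zuk}.
\end{rem}

\begin{rem}
The proof gives a fixed point of $\alpha$ that depends linearly on $b$, namely $v=\frac12AK^{-1}b$. Since $K^{-1}=\sum_{n\ge0}(I-K)^n$ and $\norm{Ac}_X\le\norm c$, it satisfies $\norm v_X\le\norm b/(2-2\lambda)$.
\end{rem}

\section{Other applications}\label{sec:other}

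\subsection{Representations that are not isometric}
Uniformly bounded representations are treated in \cite{nowak} by renorming, and the stability of vanishing under deformations is studied in \cite{bader-nowak}. The estimate above gives an explicit condition involving only the generators.

\begin{cor}
Let $G$, $S$ and $\omega$ be as in Theorem~\ref{thm:main}. Let $\pi$ be any representation by bounded operators on $X$, and put $C=\max_{s\in S}\norm{\pi_s}$. If $\lambda C(1+C)<2$, then $H^1(G,\pi)=0$.
\end{cor}

\begin{proof}
The two estimates in the proof of Proposition~\ref{prop:estimate} become $\norm{b-Kb}\le\frac{1+C}2\norm u$ and $\norm u\le\lambda C\norm b$. So $K$ is again invertible.
\end{proof}

\subsection{Higher cohomology}
Let $Y$ be a locally finite, pure $n$-dimensional simplicial complex. Suppose that a discrete group $G$ acts on $Y$ simplicially, with finite stabilizers and finitely many orbits of simplices. Write $Y(j)$ for the set of ordered $j$-simplices. For $\sigma=(v_0,\dots,v_j)$, let $\sigma_i$ be $\sigma$ with $v_i$ deleted, and let $v\sigma=(v,v_0,\dots,v_j)$. The alternating equivariant maps $Y(j)\to X$ form a cochain complex with differential $d\phi(\sigma)=\sum_i(-1)^i\phi(\sigma_i)$. Its cohomology is denoted by $H^*(Y,\pi)$.

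Let $m(\sigma)$ be the number of ordered $n$-simplices that begin with $\sigma$, and let $V_\sigma$ be the vertex set of the link of $\sigma$. The number $m(\sigma)$ does not depend on the ordering of $\sigma$, and $m(\sigma)=\sum_{v\in V_\sigma}m(v\sigma)$ when $j<n$. Fix $1\le k\le n-1$. For $\tau\in Y(k-1)$ and $f:V_\tau\to X$, define the norm $\norm f_\tau^p=\sum_v\norm{f(v)}_X^p\,m(v\tau)$, and define the mean and the random walk operator by
$$A_\tau f=\sum_{v\in V_\tau}\frac{m(v\tau)}{m(\tau)}f(v),\qquad
P_\tau f(w)=\sum_{v\in V_{w\tau}}\frac{m(vw\tau)}{m(w\tau)}f(v).$$
Let $\theta$ be the maximum over $\tau$ of the operator norm of $P_\tau-A_\tau$ with respect to $\norm\cdot_\tau$.

\begin{thm}
Let $X$ be a Banach space and $1\le p<\infty$. If $\theta<1/(k+1)$, then $H^k(Y,\pi)=0$ for all isometric representations $\pi$ of $G$ on $X$.
\end{thm}

For reflexive $X$ and $p=2$ this is due to Oppenheim \cite[Theorem 1.1]{opp-garland}, who also allows unimodular locally compact groups. The localization to links used below is that of \cite{garland,bs}.

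\begin{proof}
For an equivariant map $\psi:Y(k)\to X$, put $\psi_\tau(v)=\psi(v\tau)$ and
$$\norm\psi^p=\sum_{\sigma\in G\backslash Y(k)}\frac{m(\sigma)\norm{\psi(\sigma)}_X^p}{|G_\sigma|}
=\sum_{\tau\in G\backslash Y(k-1)}\frac{\norm{\psi_\tau}_\tau^p}{|G_\tau|}.$$
The second equality is the orbit--stabilizer formula for $G_\tau$ acting on $V_\tau$. The first expression shows that the norm is unchanged when the arguments of $\psi$ are permuted. Since there are finitely many orbits, the $k$-cocycles form a Banach space $Z^k$.

For $\phi\in Z^k$, define a $(k-1)$-cochain $h\phi$ and an equivariant map $\psi$ by
$$h\phi(\tau)=A_\tau\phi_\tau,\qquad \psi(w\tau)=P_\tau\phi_\tau(w)-A_\tau\phi_\tau.$$
The second expression for the norm gives $\norm\psi\le\theta\norm\phi$. For $\sigma=(v_0,\dots,v_k)$ and $v\in V_\sigma$, the equation $d\phi(v\sigma)=0$ says that $\phi(\sigma)=\sum_i(-1)^i\phi(v\sigma_i)$. Averaging over $v$ with weights $m(v\sigma)/m(\sigma)$ gives $\phi(\sigma)=\sum_i(-1)^iP_{\sigma_i}\phi_{\sigma_i}(v_i)$. Therefore
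$$(\phi-dh\phi)(\sigma)=\sum_{i=0}^k(-1)^i\psi(v_i\sigma_i).$$
Each summand, as a function of $\sigma$, has norm $\norm\psi$. So $\norm{I-dh}\le(k+1)\theta<1$ on $Z^k$. Hence $dh$ is invertible on $Z^k$, and every $k$-cocycle is a coboundary.
\end{proof}

\end{document}
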